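\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\la{\langle}
\def\ra{\rangle}
\def\e{\epsilon}
\def\p{\partial}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\T{\mathcal{T}}
\def\E{\mathcal{E}}
\def\mwy{\mathfrak{m}_{\rm WY}}
\def\mly{\mathfrak{m}_{\rm LY}}
\def\mh{\mathfrak{m}_{\rm H}}
\def\madm{\mathfrak{m}_{\rm ADM}}
\def\tr{\operatorname{tr}}
\def\dv{\operatorname{div}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title[Wang-Yau energy for all time functions]{Estimates of Wang-Yau quasilocal energy\\ for all time functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a spacelike $2$-sphere of positive Gaussian curvature in a spacetime, we obtain lower bounds for the Wang-Yau quasilocal energy which hold for every time function with convex projection, admissible or not. They come from a sharp extension of Minkowski's inequality for the total mean curvature of a convex surface. In a time-symmetric slice, the bounds show that the Wang-Yau mass is at least the Hawking mass when the latter is nonnegative. For coordinate spheres in an asymptotically flat end of order $q>\frac12$ with future timelike ADM energy-momentum, we show that the infimum of the energy over all time functions tends to the ADM mass. We deduce that the Wang-Yau mass of these spheres tends to the ADM mass, which answers a question of Miao, Tam and Xie.
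\end{abstract}

\maketitle

\section{Introduction}

In \cite{wy1,wy2}, Wang and Yau assign an energy to a spacelike $2$-sphere $\Sigma$ in a spacetime $N$ by comparing it with an isometric copy in $\R^{3,1}$. Let $\sigma$ be the induced metric and assume that the mean curvature vector $H$ is spacelike. Let $\alpha_H=\la\nabla^N e_3,e_4\ra$, where $e_3=-H/|H|$ and $e_4$ is the future unit normal of $\Sigma$ orthogonal to $e_3$. The copy is determined by its time function $\tau$, which ranges over
$$
\T(\Sigma)=\{\tau\in C^\infty(\Sigma)\ |\ \hat\sigma=\sigma+d\tau\otimes d\tau \text{ has positive Gaussian curvature}\}.
$$
Let $\hat H$ be the mean curvature of the isometric embedding of $(\Sigma,\hat\sigma)$ in $\R^3$, and let $W=\sqrt{1+|\nabla\tau|^2}$. The energy is (see \cite[Section 1]{cwy2})
\be\label{qle}
8\pi E(\Sigma,\tau)=\int_\Sigma\hat H\,dv_{\hat\sigma}-\int_\Sigma\big[W|H|\cosh\theta-\la\nabla\tau,\nabla\theta\ra-\alpha_H(\nabla\tau)\big]dv_\sigma ,
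\ee
where $\sinh\theta=-\Delta\tau/(W|H|)$. This $\theta$ minimizes the last integral among all functions $\theta$.

The Wang-Yau mass $\mwy(\Sigma)$ is the infimum of $E(\Sigma,\tau)$ over the {\it admissible} $\tau\in\T(\Sigma)$. Admissibility \cite[Definition 5.1]{wy2} asks that Jang's equation with boundary value $\tau$ be solvable on some spacelike hypersurface bounded by $\Sigma$, and that a generalized mean curvature computed from the solution be positive. Chow \cite[Definition 3.2]{chow} has enlarged this class so that the solution may blow up in the interior; see also \cite{zay}. In both versions, the dominant energy condition gives $E(\Sigma,\tau)\ge0$ for admissible $\tau$.

Suppose $\sigma$ has positive Gaussian curvature. Let $X$ be an isometric embedding of $\Sigma$ in $\R^3$, with mean curvature $k_0$, and put
$$
\mly=\frac1{8\pi}\int_\Sigma(k_0-|H|)\,dv_\sigma,\qquad \V=\frac1{8\pi}\int_\Sigma\alpha_H(\nabla X)\,dv_\sigma,\qquad \W=(\mly,\V)\in\R^{3,1}.
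$$
Here $\mly=E(\Sigma,0)$ is the Liu-Yau mass. Miao, Tam and Xie studied the three-parameter family $\tau_a=-\la a,X\ra\in\T(\Sigma)$, $a\in\R^3$.

\begin{thm}\cite[Theorem 2.1]{mtx}\label{MTX}
With $T_0=(\sqrt{1+|a|^2},a)$,
$$
0\le E(\Sigma,\tau_a)+\la T_0,\W\ra\le\sqrt{1+|a|^2}\,\sup_\Sigma\Big|\frac{k_0^2}{|H|^2}+\frac{k_0}{|H|}-2\Big|\cdot\frac1{8\pi}\int_\Sigma\big|k_0-|H|\big|\,dv_\sigma .
$$
\end{thm}

Building on \cite{wy3}, they deduced that $\inf_aE(S_r,\tau_a)$ tends to the ADM mass $\madm$ along large coordinate spheres $S_r$, provided the ADM energy-momentum is future timelike. They asked whether $\mwy(S_r)\to\madm$, and whether $\inf_aE(S_r,\tau_a)\to0$ when $\madm=0$.

The first question requires a lower bound over an infinite dimensional set of time functions. Chen, Wang and Yau \cite{cwy1} constructed, as a series in $1/r$, a critical point which minimizes the energy locally and whose energy tends to $\madm$. Criteria for a local minimum were given in \cite{mtx2,mt,cwy2}. The closest global results we know are in \cite{cwy2}. There it is shown that $E(\Sigma,\tau)\ge E(\Sigma,\tau_0)+E(\Sigma_{\tau_0},\tau)$ if $\tau_0$ is a critical point whose copy $\Sigma_{\tau_0}\subset\R^{3,1}$ has a longer mean curvature vector than $\Sigma$. The last term is shown to be nonnegative for $\tau$ near $\tau_0$, and for axially symmetric $\sigma$ and $\tau$ when $\tau_0=0$.

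In this work we estimate $E(\Sigma,\tau)$ on all of $\T(\Sigma)$. Our main estimate is the following (Theorem \ref{convex}).

{\it Suppose $\sigma$ has positive Gaussian curvature and $\tau\in\T(\Sigma)$. After a constant is added to $\tau$, there is a number $b>\max|\tau|$ such that}
\be\label{main}
\int_\Sigma\hat H\,dv_{\hat\sigma}\ \ge\ 4\pi b+\int_\Sigma\frac{b}{b^2-\tau^2}\,dv_\sigma .
\ee

For constant $\tau$ this amounts to Minkowski's inequality $\int\hat H\ge\sqrt{16\pi|\Sigma|}$. If $\sigma$ is the unit round metric and $\tau=\tau_a$, then $\hat\sigma$ is a prolate spheroid and equality holds with $b=\sqrt{1+|a|^2}$.

A first application involves the area radius $R=\sqrt{|\Sigma|/4\pi}$ and the Hawking mass $\mh=\frac R2\big(1-\frac1{16\pi}\int_\Sigma|H|^2\big)$. It uses no energy condition (Corollary \ref{hawking}).

{\it Suppose $\sigma$ has positive Gaussian curvature, $\dv\alpha_H=0$ and $\mh\ge0$. Then}
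$$
E(\Sigma,\tau)\ \ge\ R\Big(1-\sqrt{1-2\mh/R}\Big)\ \ge\ \mh\qquad\text{\it for all }\tau\in\T(\Sigma).
$$

The first inequality is an equality for $\tau=0$ on the symmetry spheres of a spherically symmetric spacetime. So on such spheres $\tau=0$ is a global minimizer.

The second application is to large spheres. Let $M$ be a spacelike hypersurface in $N$ with metric $g$ and second fundamental form $p$. We call an end of $M$ {\it asymptotically flat of order $q\in(\frac12,1]$} if it has coordinates $y$ on the exterior of a ball in $\R^3$ in which
\be\label{af}
\p^j(g-\delta)=O(|y|^{-q-j})\quad(0\le j\le3),\qquad \p^jp=O(|y|^{-1-q-j})\quad(j=0,1),
\ee
and the energy and momentum densities are integrable. The third derivative of $g$ is needed to control the embeddings in $\R^3$, as in \cite{fst}. We prove (Theorem \ref{limit}):

{\it If the ADM energy-momentum of the end is future timelike, then}
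$$
\lim_{r\to\infty}\ \inf_{\tau\in\T(S_r)}E(S_r,\tau)=\madm .
$$

We also show that $\tau_a$ is admissible for large $r$. This gives $\mwy(S_r)\to\madm$ (Corollary \ref{wymass}). With Chow's definition, apparent horizons are allowed. With the original one, Jang's equation has to be solvable. The second question of \cite{mtx} is answered in Corollary \ref{zero}. We do not prove that the dominant energy condition alone gives $E\ge0$ on all of $\T(\Sigma)$; see the end of Section \ref{s-limit}.

The proof of \eqref{main} uses the Hilbert-Einstein functional of cone metrics with a given boundary. Following a suggestion of Blaschke and Herglotz, Bobenko and Izmestiev \cite{bi} and Izmestiev \cite{iz} studied the critical points of this functional and its second variation. We need a global bound for it, and we get one from a parabolic flow. The idea of finding a monotone quantity along an outward foliation by convex surfaces is due to Shi and Tam \cite{st}. Our flow also resembles the inverse mean curvature flow proof of Minkowski's inequality \cite{gl}.

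\section{An estimate of the total mean curvature of a convex surface}

Throughout this section $\Sigma$ is a $2$-sphere. Unless a subscript says otherwise, all operations refer to a metric $\gamma$ on $\Sigma$, with Gaussian curvature $K_\gamma$. For a symmetric $2$-tensor $S$ let $S^*=(\tr S)\gamma-S$. Then $S^*S=(\det S)\,\mathrm{Id}$ and $\det(S+S')=\det S+\la S^*,S'\ra+\det S'$.

Let $\rho$ be a positive function with $\zeta=|\nabla\rho|^2<1$. Put $\sigma=\gamma-d\rho\otimes d\rho$ and $W=(1-\zeta)^{-1/2}=(1+|\nabla\rho|_\sigma^2)^{1/2}$. We have the standard relations
\be\label{graph}
dv_\gamma=W\,dv_\sigma,\qquad \nabla^2_\sigma\rho=W^2\nabla^2\rho,\qquad K_\sigma=W^2K_\gamma-W^4\det\nabla^2\rho .
\ee
Define
\be\label{defI}
I(\gamma,\rho)=\int_\Sigma\Big[\frac1\rho+K_\sigma\rho+\la\nabla\rho,\nabla\log W\ra_\sigma\Big]dv_\sigma .
\ee
This is the Hilbert-Einstein functional, with its boundary term, of the region $\{t\le\rho\}$ in the cone $dt^2+t^2\rho^{-2}\sigma$. We will not use this interpretation.

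\begin{thm}\label{convex}
Suppose both $\sigma$ and $\hat\sigma=\sigma+d\tau\otimes d\tau$ have positive Gaussian curvature.
\begin{enumerate}
\item[(i)] There is a constant $\lambda>-\min\tau$ such that $I(\hat\sigma,\tau+\lambda)\le\int_\Sigma\hat H\,dv_{\hat\sigma}$.
\item[(ii)] After a constant is added to $\tau$, \eqref{main} holds for some $b>\max|\tau|$.
\end{enumerate}
\end{thm}

We prepare the proof with four lemmas. Write
$$
u=\frac{\rho^2}2,\qquad w=\sqrt{2u-|\nabla u|^2}=\frac\rho W,\qquad U=\gamma-\nabla^2u,\qquad B=\frac Uw=W\Big(\frac\sigma\rho-\nabla^2\rho\Big).
$$

\begin{lem}\label{formulas}
Let $\Psi=\log\frac{2W}{W+1}$, so that $0\le\Psi\le\zeta$. Then
\be\label{I2}
I(\gamma,\rho)=\int_\Sigma\Big[\frac1{W\rho}+K_\gamma\rho+\Psi\Delta\rho\Big]dv_\gamma .
\ee
Under a variation $\delta\gamma=2k$, $\delta u$,
\be\label{var}
\delta I=\int_\Sigma\Big[\la B^*,k\ra+\frac{K_\gamma-\det B}{w}\,\delta u\Big]dv_\gamma .
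\ee
\end{lem}

\begin{proof}
Since $\dv(\nabla^2\rho)^*=-K_\gamma\nabla\rho$ and $\zeta W^2/(W+1)=W-1$,
$$
\dv\Big(\frac{W^2}{W+1}(\nabla^2\rho)^*\nabla\rho\Big)=W^3\det\nabla^2\rho-(W-1)K_\gamma .
$$
Also $\nabla\Psi=\frac{W^2}{W+1}\nabla^2\rho(\nabla\rho)$. So \eqref{graph} and an integration by parts give
$$
\int K_\sigma\rho\,dv_\sigma=\int\big[K_\gamma\rho+(W-1)\Delta\rho-\la\nabla\Psi,\nabla\rho\ra\big]dv_\gamma .
$$
The last term of \eqref{defI} contributes $\int\la\nabla\rho,\nabla W\ra dv_\gamma=-\int(W-1)\Delta\rho\,dv_\gamma$. This proves \eqref{I2}.

Now fix $\rho$, so that $\delta\sigma=2k$, and compute with respect to $\sigma$. We have $\delta(dv)=\tr k\,dv$, $\delta(K_\sigma dv)=(\dv\dv k-\Delta\tr k)dv$ and $\delta\log W=-k(\nabla\rho,\nabla\rho)/W^2$. With $S=\nabla_\sigma^2\rho$ and $\xi=\nabla_\sigma\rho$, we get
$$
\delta I=\int\Big[\frac{\tr k}\rho-\la S^*,k\ra+\frac{(\tr k)S(\xi,\xi)+(\tr S)k(\xi,\xi)-2\la k\xi,S\xi\ra}{W^2}\Big]dv_\sigma .
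$$
By the polarized Cayley-Hamilton identity, the last numerator is $\la S^*,k\ra|\xi|^2$. So the integrand is $\la(\sigma/\rho-S/W^2)^*,k\ra_\sigma=W^{-1}\la B^*,k\ra_\sigma$. In coordinates,
$$
\la B^*,k\ra_\sigma dv_\sigma=(B_{11}k_{22}+B_{22}k_{11}-2B_{12}k_{12})(\det\sigma_{ab})^{-1/2}dx,
$$
and likewise for $\gamma$. Hence $\la B^*,k\ra_\sigma dv_\sigma=W\la B^*,k\ra_\gamma dv_\gamma$, and we obtain the first term of \eqref{var}.

For fixed $\gamma$, write $\delta I=\int F\,\delta u\,dv_\gamma$, where $F$ is a smooth function of finitely many derivatives of $u$. As $I$ is invariant under diffeomorphisms, $F\nabla u=\dv B^*$. From $\dv U^*=K_\gamma\nabla u$ and $\nabla w=B\nabla u$ we find $\dv B^*=(K_\gamma-\det B)\nabla u/w$. Thus $F=(K_\gamma-\det B)/w$ where $\nabla u\ne0$. At the other points the same formula follows by perturbing $u$.
\end{proof}

Next we set up the flow. Let $\sigma$, $\tau$ and $\hat\sigma$ be as in Theorem \ref{convex}. Realize $(\Sigma,\hat\sigma)$ as the boundary of a convex body $\Omega\subset\R^3$ containing the origin in its interior. Choose a smooth function $\chi:[0,\infty)\to[0,1]$ with $\chi(0)=1$, $\chi=0$ on some interval $[s_1,\infty)$, and $|\chi'|\max_\Omega|x|<1$. Let $\mathbb B$ be the unit ball.

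The boundaries of the bodies $\chi(s)\Omega+s\mathbb B$ are smooth, have positive curvature, and move outward with a normal speed $f>0$. Parametrize them by maps $X_s$ with $\p_sX_s=f\nu$. Let $\gamma=\gamma_s$ and $A=A_s$ be their first and second fundamental forms. Then $\gamma_0=\hat\sigma$ and
\be\label{ref}
\p_s\gamma=2fA,\qquad \frac d{ds}\int_\Sigma\tr A\,dv_\gamma=2\int_\Sigma fK_\gamma\,dv_\gamma .
\ee
For $s\ge s_1$, the surface is the sphere of radius $s$ about the origin, and $f=1$.

We also need a positive definite tensor $G_s$ with $\det G_s=K_{\gamma_s}$, adapted to $\tau$. Let $W_\tau=(1+|\nabla\tau|_\sigma^2)^{1/2}$ and $S_\tau=W_\tau\nabla^2_{\hat\sigma}\tau$. Let $c_0$ be the positive root of $c_0^2+c_0\tr_\sigma S_\tau=K_\sigma$, which exists because $K_\sigma>0$. Put
$$
G_0=c_0\sigma+S_\tau .
$$
By \eqref{graph}, $\det_\sigma G_0=K_\sigma+\det_\sigma S_\tau=W_\tau^2K_{\hat\sigma}$, that is, $\det_{\hat\sigma}G_0=K_{\hat\sigma}$. Moreover $\tr_\sigma G_0=c_0+K_\sigma/c_0>0$, so $G_0$ is positive definite. Let $G_s$ be the positive multiple of $\chi G_0+(1-\chi)A_s$ with determinant $K_{\gamma_s}$, and define
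$$
\ell(S)=\tfrac12\tr(G_s^{-1}S).
$$
Since $G_s^{-1}S$ has real eigenvalues,
\be\label{amgm}
\det S\le K_\gamma\,\ell(S)^2\qquad\text{for every symmetric }S.
\ee
We consider the equation
\be\label{flow}
\p_su=fwv,\qquad v=\frac{1+\ell(A)}{1+\ell(B)},
\ee
for functions $u$ with $w>0$ and $\ell(B)>-1$.

The equation is parabolic on this set of functions. The set is convex, because $w$ and $w+\ell(U)$ are concave in $u$. So the difference of two solutions satisfies a linear parabolic equation, and the comparison principle holds. One solution is $\rho=|X_s|$, for which $w=\la X_s,\nu\ra$, $B=A$ and $v=1$.

\begin{lem}\label{mono}
Along \eqref{flow}, $I(\gamma,\rho)-\int_\Sigma\tr A\,dv_\gamma$ is nondecreasing.
\end{lem}

\begin{proof}
By \eqref{var} and \eqref{ref}, its derivative is
$$
\int f\big[v(K_\gamma-\det B)+\la B^*,A\ra-2K_\gamma\big]dv_\gamma=\int\frac fv\big[K_\gamma(1-v)^2-\det(vB-A)\big]dv_\gamma .
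$$
The definition of $v$ says that $\ell(vB-A)=1-v$. Now apply \eqref{amgm}.
\end{proof}

\begin{lem}\label{exist}
For smooth initial data with $w>0$ and $\ell(B)>-1$, the solution of \eqref{flow} exists for all $s\ge0$. It depends continuously on the initial data.
\end{lem}

\begin{proof}
Short time existence and continuous dependence are standard, so it suffices to estimate a solution on a bounded interval $[0,T)$. Positive constants $c,C$ may depend on $T$ and on the initial data. Put
$$
h=w+\ell(U)>0,\qquad \phi=f(1+\ell(A)),\qquad L=\p_s-\frac{\dot u}{h}\,\ell(\nabla^2\,\cdot\,),
$$
where a dot denotes $\p_s$. The equation reads $\dot u=\phi w^2/h$, and $\phi$ is a given positive smooth function.

{\it Step 1: bounds for $u$.} We have $\dot u>0$. At a spatial maximum of $u$, we have $h>w=\rho$, so $\dot\rho\le\phi$. Hence $c\le u\le C$, and then $|\nabla u|\le C$ and $w\le C$.

{\it Step 2: a lower bound for $w$.} Let $z=w^2/2$ and $Q=K_\gamma(|\nabla u|^2\gamma-du\otimes du)\ge0$. Then
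$$
\nabla z=U\nabla u,\qquad \nabla^2z=U-U^2+\nabla_{\nabla u}U-Q,\qquad \dot z=\dot u-\la\nabla u,\nabla\dot u\ra+fA(\nabla u,\nabla u).
$$
Differentiating $\dot u=\phi w^2/h$ in space and eliminating $\nabla_{\nabla u}U$, we get
\be\label{Lz}
Lz=fA(\nabla u,\nabla u)+\frac{\dot u}h\Big[\ell(U^2)+\ell(Q)+O(h+|U|)+\Big(1-\frac{2h}w\Big)\la\nabla u,\nabla w\ra\Big].
\ee
Consider a spatial minimum of $z$ at which $w$ is small. There $|\nabla u|^2=2u-w^2\ge c$, so $\ell(Q)\ge c$. Also $U\nabla u=0$, so $U$ has rank at most one, and therefore $|U|\le C|\ell(U)|\le C(h+w)$. Thus
$$
\dot z\ge c+\phi w^2\,\frac{c-Cw-Ch}{h^2}\ge c-Cw^2>0 .
$$
It follows that $w\ge c$ on $[0,T)$. In particular $c\le h\dot u\le C$, and \eqref{Lz} gives
\be\label{Lz2}
Lz\ge h^{-2}\big[c|U|^2-C(1+h)(1+|U|)\big].
\ee

{\it Step 3: bounds for $h$.} Let $\xi=\log\dot u$. We have
$$
\dot w=\frac{\dot u}w(1-\la\nabla u,\nabla\xi\ra)+O(1),\qquad \dot h=\dot w-\dot u\,\ell(\nabla^2\xi+d\xi\otimes d\xi)+O(1+|U|).
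$$
Therefore
\be\label{Lxi}
L\xi=\frac{\dot u}h\Big[\ell(d\xi\otimes d\xi)+\Big(\frac{2h}{w^2}-\frac1w\Big)(1-\la\nabla u,\nabla\xi\ra)\Big]+O\Big(1+\frac{1+|U|}h\Big).
\ee
At a spatial minimum of $\xi+z$ we have $\nabla\xi=-U\nabla u$. If $h\ge1$ there, then \eqref{Lz2} and \eqref{Lxi} give
$$
L(\xi+z)\ge c\,\frac{|U|^2}{h^2}-C\,\frac{1+|U|}h-C\ge-C .
$$
If $h<1$ there, then $\xi+z\ge-C$ already. So $\xi\ge-C$ on $[0,T)$, that is, $h\le C$.

Next let $\kappa\in(0,1)$. At a spatial maximum of $\xi-\kappa z$ we have $\nabla\xi=\kappa U\nabla u$. If $h\le\kappa$ there, the term $-1/w$ in \eqref{Lxi} gives
$$
L(\xi-\kappa z)\le h^{-2}\big[-c+\kappa\big((C\kappa-c)|U|^2+C|U|+C\big)\big],
$$
with $c,C$ independent of $\kappa$. This is negative once $\kappa$ is fixed small enough. So $\xi\le C$, that is, $h\ge c$.

{\it Step 4: higher derivatives.} Now $\dot u$ and $\ell(\nabla^2u)$ are bounded. So $u(\cdot,s)$ is bounded in $W^{2,m}$ for each $m<\infty$, and by interpolation $\nabla u$ is H\"older continuous in space and time. The operator $L$ is uniformly parabolic, and \eqref{Lxi} shows that $|L\dot u|\le C(1+|\nabla\dot u|+|U|)$. By the Krylov-Safonov estimate \cite[Chapter VII]{lieb}, $\dot u$ is uniformly H\"older continuous on $\Sigma\times[T/2,T)$.

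The same is then true of $\ell(\nabla^2u)=\ell(\gamma)+w-\phi w^2/\dot u$. Elliptic Schauder estimates on each time slice, followed by interpolation in time, give a H\"older bound for $\nabla^2u$. Parabolic Schauder estimates then bound all higher derivatives. So the solution extends past $T$.
\end{proof}

\begin{lem}\label{asym}
Let $\rho$ be a solution of \eqref{flow} such that $\rho(\cdot,s)-s$ has a zero for every $s\ge s_1$. Then $I(\hat\sigma,\rho(\cdot,0))\le\int_\Sigma\hat H\,dv_{\hat\sigma}$.
\end{lem}

\begin{proof}
For $s\ge s_1$ we have $G_s=A=\gamma/s$, and the equation becomes
\be\label{round}
\dot\rho=\frac2{W(1+\ell(B))},\qquad \ell(B)=\frac{sW}2\Big(\frac{2-\zeta}\rho-\Delta\rho\Big).
\ee
Solutions that are constant in space satisfy $\dot\rho=2\rho/(\rho+s)$, which conserves $(\rho-s)^2/\rho$. Comparison with these shows that $\rho/s\to1$ uniformly. Below, $o(1)$ denotes quantities which tend to $0$ uniformly as $s\to\infty$.

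At a positive spatial maximum of $\zeta$ we have $\nabla^2\rho(\nabla\rho)=0$, so $|\nabla^2\rho|^2=(\Delta\rho)^2$. Bochner's formula gives $\la\nabla\rho,\nabla\Delta\rho\ra\le-\zeta/s^2-(\Delta\rho)^2$. Since $\frac12\dot\zeta=-\zeta/s+\la\nabla\rho,\nabla\dot\rho\ra$, we obtain from \eqref{round}
$$
\frac s2\dot\zeta\le-\zeta+\frac{\zeta(1-\zeta+o(1))-(s\Delta\rho)^2}{(1+\ell(B))^2}.
$$
Suppose the numerator is positive, and let $t=\sqrt{1-\zeta}=1/W$. Then $|s\Delta\rho|\le t+o(1)$. As $1-t+t^2\ge\max(t,\frac34)$,
$$
2\ell(B)\ge\frac{1-t+t^2-o(1)}t\ge1-o(1).
$$
So in every case $\frac s2\dot\zeta\le-(\frac59-o(1))\zeta$ at the maximum. Since $\frac59>\frac12$, it follows that $s\max_\Sigma\zeta\to0$.

By hypothesis, $|\rho-s|\le\pi s\sqrt{\max\zeta}=o(\sqrt s)$. The condition $\ell(B)>-1$ gives $\Delta\rho\le C/s$. Hence by \eqref{I2},
$$
I(\gamma,\rho)-8\pi s\le\int_\Sigma\frac{(\rho-s)^2}{\rho s^2}\,dv_\gamma+Cs\max\zeta\longrightarrow0 .
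$$
Since $\int\tr A\,dv_\gamma=8\pi s$, the conclusion follows from Lemma \ref{mono}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
(i) We may assume $\min\tau=0$. Consider initial data $\rho=t\tau+\lambda$ with $0\le t\le1$ and $\lambda>0$. For these, $tW\le W_\tau$ and
$$
B=\frac W\rho(\hat\sigma-d\rho\otimes d\rho)-\frac{tW}{W_\tau}S_\tau .
$$
At $s=0$ we have $\ell(S_\tau)=1-c_0\ell(\sigma)<1$. So $\ell(B)>-1$, and Lemma \ref{exist} applies.

Since $\tau$ is smooth and vanishes at its minimum, $\int(\tau+\delta)^{-1}dv_{\hat\sigma}\to\infty$ as $\delta\to0$. By \eqref{I2} we can therefore fix $0<\delta<\min|X_0|$ such that
\be\label{leg}
I(\hat\sigma,t\tau+\delta)>\int_\Sigma\hat H\,dv_{\hat\sigma}\qquad\text{for all }t\in[0,1].
\ee
Fix $\Lambda>\max|X_0|$. Let $\Gamma$ be the path of parameters $(t,\lambda)$ made of the segments from $(0,\delta)$ to $(1,\delta)$ and from $(1,\delta)$ to $(1,\Lambda)$. Let $\Gamma_\pm\subset\Gamma$ consist of the parameters whose solution satisfies $\pm(\rho-s)>0$ on all of $\Sigma$ at some time $s\ge s_1$.

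Both sets are open. By comparison with the solution $|X_s|$, which equals $s$ for $s\ge s_1$, they are disjoint, $(0,\delta)\in\Gamma_-$ and $(1,\Lambda)\in\Gamma_+$. As $\Gamma$ is connected, some parameter lies in neither set, and Lemma \ref{asym} applies to it. By \eqref{leg} it is not on the first segment, so it has $t=1$. This proves (i).

(ii) Apply (i) to $\tau$ and to $-\tau$. After adding a constant to $\tau$, we may write the two resulting positive functions as $b+\tau$ and $b-\tau$. They have the same $\sigma$ and the same $W$. So the terms containing $\log W$ cancel in the average of the two expressions \eqref{defI}. Since $\int K_\sigma dv_\sigma=4\pi$, this average is the right side of \eqref{main}.
\end{proof}

\section{Estimates of Wang-Yau quasi-local energy}

In this section $\Sigma$ is a spacelike $2$-sphere with positive Gaussian curvature and spacelike mean curvature vector. Unless stated otherwise, gradients, integrals and the $L^2$ norm $\|\cdot\|$ refer to $\sigma$. Note that $E(\Sigma,\tau)$ does not change when a constant is added to $\tau$.

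We say that $\Sigma$ is {\it $\e$-round} if it can be identified with the unit sphere $(\mathbb S^2,\sigma_0)\subset\R^3$, with position vector $x$, in such a way that
$$
\|\sigma-\sigma_0\|_{C^3}+\sup\big||H|-2\big|+\sup|\alpha_H|\le\e .
$$
For small $\e$, Nirenberg's perturbation theorem (see \cite{ni} and \cite[proof of Lemma 2.3]{fst}) provides an isometric embedding $X$ in $\R^3$ with
\be\label{nir}
\|X-x\|_{C^{2,1/2}}\le C\e .
\ee

\begin{thm}\label{est}
Let $\tau\in\T(\Sigma)$.
\begin{enumerate}
\item[(i)] Normalize $\tau$ and choose $b$ as in Theorem \ref{convex}(ii), and let $Z=W/\sqrt{b^2-\tau^2}$. Then for every smooth function $\varphi$,
\be\label{gen}
8\pi E(\Sigma,\tau)\ge4\pi b+\int_\Sigma\big[bZ^2-Z|H|(b\cosh\varphi+\tau\sinh\varphi)+(\alpha_H+d\varphi)(\nabla\tau)\big].
\ee
\item[(ii)] If $\|H\|\le\sqrt{16\pi}$, then
\be\label{L2}
8\pi E(\Sigma,\tau)\ge\big(\sqrt{16\pi}-\|H\|\big)\|W\|+\int_\Sigma\alpha_H(\nabla\tau).
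\ee
In particular, if $\|H\|+\|\alpha_H\|\le\sqrt{16\pi}$, then
$$
8\pi E(\Sigma,\tau)\ge\sqrt{|\Sigma|}\,\sqrt{\big(\sqrt{16\pi}-\|H\|\big)^2-\|\alpha_H\|^2}.
$$
\item[(iii)] There are absolute constants $\e_0,C_0>0$ with the following property. If $\Sigma$ is $\e$-round with $\e\le\e_0$, and $\mly\ge|\V|+C_0\e^2$, then
\be\label{near}
E(\Sigma,\tau)\ge\sqrt{(\mly-C_0\e^2)^2-|\V|^2}.
\ee
\end{enumerate}
\end{thm}

\begin{proof}
(i) The last integral in \eqref{qle} does not decrease if $\theta$ is replaced by $\tanh^{-1}(\tau/b)+\varphi$. For this function,
$$
W\cosh\theta=Z(b\cosh\varphi+\tau\sinh\varphi),\qquad \nabla\theta=\frac{b\nabla\tau}{b^2-\tau^2}+\nabla\varphi .
$$
Combining this with \eqref{main} gives \eqref{gen}.

(ii) Take $\varphi=0$. We have
$$
4\pi+\|Z\|^2-\int Z|H|\ge\|Z\|\big(\sqrt{16\pi}-\|H\|\big),
$$
and $bZ\ge W$. This gives \eqref{L2}. For the second statement, use $\|W\|^2=|\Sigma|+\|\nabla\tau\|^2$ and minimize over $\|\nabla\tau\|$.

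(iii) In this part $C$ denotes absolute constants. In particular they do not depend on $\tau$ or $b$. Let $\delta=\|Z-1\|$. Since $|\tau|<b$,
\be\label{bound}
1+|\nabla\tau|^2+\tau^2=Z^2(b^2-\tau^2)+\tau^2\le b^2\max(Z,1)^2 .
\ee
Hence $\|\tau\|_{H^1}\le Cb(1+\delta)$.

By \eqref{nir}, the principal curvatures of $X$ are $1+O(\e)$, so $K_\sigma=k_0-1+O(\e^2)$. Also $\frac14|H|^2=|H|-1+O(\e^2)$. By the Gauss-Bonnet theorem,
\be\label{hawk}
4\pi+\int(Z^2-Z|H|)=\int\Big(K_\sigma-\frac{|H|^2}4\Big)+\Big\|Z-\frac{|H|}2\Big\|^2\ge8\pi\mly+\frac{\delta^2}2-C\e^2 .
\ee

We now choose $\varphi$. A subscript $0$ refers to $\sigma_0$. Let $\V'=\frac1{8\pi}\int\alpha_H(\nabla_0x)dv_0$, so that $\V'=\V+O(\e^2)$. The function $6\la\V',x\ra+\dv_0\alpha_H$ is orthogonal to the coordinate functions, which span the kernel of $\Delta_0+2$. So there is a smooth $\varphi$ with
$$
(\Delta_0+2)\varphi=-6\la\V',x\ra-\dv_0\alpha_H,\qquad \|\varphi\|_{W^{1,4}}+\sup|\varphi|\le C\e .
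$$
Multiply this equation by $\tau$ and integrate. With $\psi=\la\V,x\ra$, we get
$$
\int_\Sigma\big[(\alpha_H+d\varphi)(\nabla\tau)-2\varphi\tau\big]=2\int\big[\la\nabla_0\psi,\nabla_0\tau\ra_0+\psi\tau\big]dv_0+O(\e^2)\|\tau\|_{H^1}.
$$
Moreover,
$$
Z|H|(b\cosh\varphi+\tau\sinh\varphi)=bZ|H|+2\varphi\tau+O\big(b\e(\e+|Z-1|)\big).
$$
Substituting these and \eqref{hawk} into \eqref{gen},
\be\label{mid}
8\pi E(\Sigma,\tau)\ge8\pi b\,\mly+\frac{b\delta^2}2+2\int\big[\la\nabla_0\psi,\nabla_0\tau\ra_0+\psi\tau\big]dv_0-Cb\e(\e+\delta).
\ee

Let $\mu=\mly-C_0\e^2$, so that $|\V|\le\mu\le\mly\le C\e$. We have $|\nabla_0\psi|_0^2+\psi^2=|\V|^2$ at each point. So the Cauchy-Schwarz inequality and \eqref{bound} give
$$
\sqrt{\mu^2-|\V|^2}-\la\nabla_0\psi,\nabla_0\tau\ra_0-\psi\tau\le\mu\sqrt{1+|\nabla_0\tau|_0^2+\tau^2}\le\mu b(1+C\e)(1+|Z-1|).
$$
Integrate this over $\mathbb S^2$ and use \eqref{mid}. The result is
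$$
8\pi E(\Sigma,\tau)\ge8\pi\sqrt{\mu^2-|\V|^2}+b\Big[8\pi C_0\e^2+\frac{\delta^2}2-C\e(\e+\delta)\Big],
$$
where $C$ does not depend on $C_0$. If $C_0$ is large enough, the bracket is nonnegative for all $\delta$. This proves \eqref{near}.
\end{proof}

The condition $\dv\alpha_H=0$ below holds, for example, when $\Sigma$ lies in a time-symmetric slice.

\begin{coro}\label{hawking}
Suppose $\dv\alpha_H=0$ and $\mh\ge0$. Then
$$
\mh\le R\Big(1-\sqrt{1-2\mh/R}\Big)\le\inf_{\tau\in\T(\Sigma)}E(\Sigma,\tau)\le\mly .
$$
If in addition $\sigma$ is round and $|H|$ is constant, then the infimum equals $\mly$. In that case, if $\mh>0$, it is attained only at constant $\tau$.
\end{coro}

\begin{proof}
The last term in \eqref{L2} vanishes, and $\|H\|^2=16\pi(1-2\mh/R)$. Also $\|W\|\ge\sqrt{4\pi}R$, with equality only for constant $\tau$. This gives the lower bounds, and $\tau=0$ gives the upper bound. For round $\sigma$ and constant $|H|$, both the second term and $\mly$ equal $R(1-R|H|/2)$.
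\end{proof}

\section{Large sphere limit of Wang-Yau quasi-local mass at spatial infinity}\label{s-limit}

Fix an end of $(M,g,p)$ which is asymptotically flat of order $q\in(\frac12,1]$. Let $S_r=\{|y|=r\}$, with outward unit normal $\nu$. Our sign convention is $p=\la\nabla^Ne_0,\cdot\ra$, where $e_0$ is the future unit normal of $M$. The ADM energy and linear momentum are
$$
\E=\lim_{r\to\infty}\frac1{16\pi}\int_{S_r}(\p_jg_{ij}-\p_ig_{jj})\nu^i,\qquad P_i=\lim_{r\to\infty}\frac1{8\pi}\int_{S_r}\big(p_{ij}-(\tr p)g_{ij}\big)\nu^j .
$$
If $\E\ge|P|$, then $\madm=\sqrt{\E^2-|P|^2}$. For $q=1$, the next lemma is essentially contained in \cite{wy3,mtx}.

\begin{lem}\label{spheres}
For large $r$, the surface $S_r$ is $Cr^{-q}$-round with respect to $r^{-2}$ times the spacetime metric. Let $X_r$ be $r$ times the embedding in \eqref{nir}, and let $\W_r$ and $\tau_a$ be defined by $X_r$. Then $\W_r\to(\E,-P)$, and uniformly in $a$,
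\be\label{upper}
0\le E(S_r,\tau_a)+\la T_0,\W_r\ra\le Cr^{1-2q}\sqrt{1+|a|^2}.
\ee
\end{lem}

\begin{proof}
Let $k$ be the mean curvature of $S_r$ in $M$. Then
$$
|H|^2=k^2-(\tr_{S_r}p)^2,\qquad \alpha_H=d\sinh^{-1}\frac{\tr_{S_r}p}{|H|}-p(\cdot,\nu).
$$
With \eqref{af}, this gives the first statement. Then \eqref{upper} follows from \eqref{nir} and Theorem \ref{MTX}.

By \cite[Theorem 1.1]{fst}, the Brown-York mass $\frac1{8\pi}\int(k_0-k)$ tends to $\E$. It differs from $\mly$ by $O(r^{1-2q})$. Finally, integrating by parts and using \eqref{nir},
$$
\int_{S_r}\alpha_H(\nabla X_r^i)=\int_{S_r}\big[(\tr_{S_r}p)\nu^i-p(\p_i^\top,\nu)\big]+O(r^{1-2q})\longrightarrow-8\pi P_i .\qedhere
$$
\end{proof}

\begin{thm}\label{limit}
Suppose $\E>|P|$. Then, as $r\to\infty$,
$$
\inf_{\tau\in\T(S_r)}E(S_r,\tau)=\sqrt{-\la\W_r,\W_r\ra}+O(r^{1-2q})\longrightarrow\madm .
$$
\end{thm}

\begin{proof}
By Lemma \ref{spheres}, $\W_r$ tends to a future timelike vector of length $\madm$. The upper bound is \eqref{upper} with $T_0=\W_r/\sqrt{-\la\W_r,\W_r\ra}$.

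For the lower bound, apply Theorem \ref{est}(iii) to the rescaled sphere with $\e=Cr^{-q}$. Rescaling divides $E$ and $\W_r$ by $r$. Since $r\e^2=O(r^{1-2q})\to0$, the hypothesis $\mly\ge|\V|+C_0\e^2$ holds for large $r$. Scaling back, for every $\tau\in\T(S_r)$,
$$
E(S_r,\tau)\ge\sqrt{\big(\mly(S_r)-Cr^{1-2q}\big)^2-|\V_r|^2}.\qedhere
$$
\end{proof}

To pass to the Wang-Yau mass, we need admissible functions of nearly least energy. From now on, assume that $M$ is complete and has one end, so that $S_r$ bounds a compact region $M_r\subset M$. Let $D$ be the connection of $g$, and let
$$
\mathcal J(F)=g_F^{ij}\Big(\frac{D_iD_jF}{\sqrt{1+|DF|^2}}-p_{ij}\Big),\qquad g_F^{ij}=g^{ij}-\frac{F^iF^j}{1+|DF|^2},
$$
be the Jang operator. For a solution of $\mathcal J(F)=0$ near $S_r$ with boundary value $\tau$, the generalized mean curvature is \cite[Lemma 2.3]{chow}
$$
\mathcal H(F)=k\sqrt{1+|DF|^2}-\nu(F)\tr_{S_r}p+p(\nu,\nabla\tau)-\Big\la\nabla\tau,\nabla\sinh^{-1}\frac{\nu(F)}W\Big\ra .
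$$
A function $\tau\in\T(S_r)$ is admissible in the sense of \cite{wy2} if $\mathcal H(F)>0$ for a solution $F$ on all of $M_r$.

For small $t>0$, the regularized problem $\mathcal J(F_t)=t(F_t-\bar\tau)$, $F_t|_{S_r}=\tau$, has a solution on $M_r$, where $\bar\tau$ is the mean of $\tau$. As $t\to0$, a subsequence converges smoothly near $S_r$ to a solution $F$ of Jang's equation \cite[Proposition 2.1 and Lemma 3.1]{chow}. If $\mathcal H(F)>0$ for such a limit, then $\tau$ is admissible in the sense of \cite{chow}.

\begin{lem}\label{adm}
Fix $a\in\R^3$ and let $\tau=\tau_a$. If $r$ is large, then $\mathcal H(F)>0$ for a solution $F$ of either of these two kinds.
\end{lem}

\begin{proof}
Let $\varrho=|y|$ and $l=-\la a,y\ra$. By \eqref{nir}, $|\tau_a-l|\le C_1r^{1-q}$ on $S_r$. For $r_0\le\varrho\le r$, define
$$
F_\pm=l\pm\Big(C_1r^{1-q}+\int_\varrho^r\omega\Big),\qquad \omega(\varrho)=\big((\varrho/r_0)^{2\beta}-1\big)^{-1/2},
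$$
where $\beta\in(0,\frac12]$ and $r_0$ are to be chosen. Note that $\omega'=-\beta\omega(1+\omega^2)/\varrho$ and $\omega\ge(r_0/\varrho)^q$.

The matrix $g_F^{ij}$ has two eigenvalues equal to $1$. Also $g_{F_\pm}^{ij}\varrho_i\varrho_j\le C_2/(1+\omega^2)$, where $C_2$ depends only on $a$ when $r_0$ is large. So by \eqref{af},
$$
\pm\sqrt{1+|DF_\pm|^2}\,\mathcal J(F_\pm)\le\frac{C_2\beta\omega}\varrho-\frac\omega{2\varrho}+\frac{C(1+\omega)}{\varrho^{1+q}}\le-\frac\omega{8\varrho},
$$
if $C_2\beta\le\frac14$ and $r_0$ is large. Hence $\pm\mathcal J(F_\pm)\le-c(r)<0$.

Let $F_t$ solve the regularized problem with $t\ge0$ small, depending on $r$. Then $F_t-F_+$ has no positive interior maximum on $\{r_0\le\varrho\le r\}$. Indeed, at such a point $t(F_+-\bar\tau)\le\mathcal J(F_t)\le-c(r)$, which fails for small $t$. There is no maximum on $S_{r_0}$ either, because $\omega\to\infty$ there. So $F_t\le F_+$, and in the same way $F_t\ge F_-$.

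The interior gradient estimate for these equations \cite[Lemma 2.1]{ei} bounds the gradient locally in terms of the oscillation. Together with elliptic regularity, it shows that in both cases $F$ extends to a solution on $\{r_0<\varrho\le r\}$ with $|F-l|\le Cr^{1-\beta}$.

Now rescale by $1/r$. On $\{\frac14\le|x|\le1\}$, the data $(g,p)$ tend to $(\delta,0)$ in $C^3\times C^1$, and $F\to l$ uniformly. By the same interior estimates and interpolation, $F\to l$ in $C^{2,1/4}$ on the sphere $\{|x|=\frac12\}$. By \eqref{nir}, this also holds on $\{|x|=1\}$. The implicit function theorem gives solutions on $\{\frac12\le|x|\le1\}$ with these boundary values which tend to $l$ in $C^{2,1/4}$. By the maximum principle, they coincide with $F$.

So the rescaled $\mathcal H(F)$ tends uniformly to its value for $F=l$ in the Euclidean unit ball. There $\nu(l)=\tau$ and $W^2=1+|a|^2-\tau^2$, and this value is
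$$
\sqrt{1+|a|^2}\,\Big(2-\frac{|\nabla\tau|^2}{W^2}\Big)>1 .\qedhere
$$
\end{proof}

\begin{coro}\label{wymass}
Suppose $N$ is spin and satisfies the dominant energy condition, and $M$ is complete with one end. With admissibility understood as in \cite{chow},
$$
\lim_{r\to\infty}\mwy(S_r)=\madm .
$$
The same holds with the original definition of \cite{wy2}, provided the Dirichlet problem for Jang's equation is solvable on $M_r$ for large $r$. This is the case if $M$ contains no marginally trapped surface \cite[Theorem 4]{cwy2}.
\end{coro}

\begin{proof}
By the positive mass theorem \cite{sy,wi}, $\E\ge|P|$. By Lemmas \ref{spheres} and \ref{adm}, for each fixed $a$,
$$
\limsup_{r\to\infty}\mwy(S_r)\le\sqrt{1+|a|^2}\,\E+\la a,P\ra .
$$
The infimum of the right side over $a$ is $\madm$.

If $\E>|P|$, the matching lower bound is Theorem \ref{limit}. Indeed, every admissible function lies in $\T(S_r)$, whichever hypersurface is used to fill in $S_r$. If $\E=|P|$, then $\madm=0$, and $\mwy(S_r)\ge0$ by the positivity theorems of \cite{wy2} and \cite[Theorem 1.2]{chow}.
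\end{proof}

We turn to the second question of \cite{mtx}, which was posed for $q=1$. We use the following case of a theorem of Alaee, Khuri and Yau \cite[Theorem 1.1]{aky}. Suppose the dominant energy condition holds, $\Sigma$ bounds a compact spacelike hypersurface with trivial second homology, and $H$ is spacelike and points into it. Suppose $X(\Sigma)\subset\R^3$ is strictly convex. Then
\be\label{null}
\lim_{t\to\infty}t^{-1}E(\Sigma,\tau_{ta})\ge0\qquad\text{for all }a\ne0 .
\ee
For $|a|=1$ this limit is their energy for a null observer. Their admissibility condition holds because planes cut a convex body in discs.

\begin{coro}\label{zero}
Suppose $N$ satisfies the dominant energy condition, $M$ is complete, $q=1$ and $\E=0$. Then
$$
\lim_{r\to\infty}\inf_{a\in\R^3}E(S_r,\tau_a)=0 .
$$
\end{coro}

\begin{proof}
By the positive mass theorem, $P=0$ and $M$ is diffeomorphic to $\R^3$. So $\W_r\to0$, and \eqref{null} applies to $S_r$. For $\tau=\tau_a$, the expression for the energy in \cite[(1.1)]{mtx} can be written as
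$$
8\pi E(S_r,\tau)=\int_{S_r}\int_{|H|}^{k_0}\sqrt{1+|\nabla\tau|^2+(\Delta\tau)^2/\kappa^2}\;d\kappa+\int_{S_r}\alpha_H(\nabla\tau).
$$
We have $|\nabla\tau|^2+(\Delta\tau)^2/k_0^2=|a|^2$, and $|H|\le2k_0$ for large $r$. So deleting the $1$ under the square root changes the root by at most $1/|a|$. The expression that remains is homogeneous of degree one in $a$, and it is nonnegative by \eqref{null}. Since $\int_{S_r}|k_0-|H||\le C$, we get $E(S_r,\tau_a)\ge-C/|a|$.

On the other hand, \eqref{upper} shows that $E(S_r,\tau_a)\to0$ uniformly for $a$ in a bounded set. The two facts together give the result.
\end{proof}

Theorem \ref{est} gives $E(\Sigma,\tau)\ge0$ on all of $\T(\Sigma)$ only under its hypotheses on $H$ and $\alpha_H$. It remains open whether this holds for every $\Sigma$ bounding a region that satisfies the dominant energy condition. This is essentially the question, raised in \cite[Section 3]{zay}, of removing the positivity of $\mathcal H$ from the definition of admissibility. In particular, when $\E=|P|$ we do not know whether the infimum of $E(S_r,\tau)$ over all of $\T(S_r)$, rather than over the admissible functions, tends to zero.

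\end{document}
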